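\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\tr}{Trace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Maximum likelihood thresholds via elementary deformation of stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran characterized the maximum
likelihood threshold (MLT) of a graph by the positive semidefinite equilibrium
stresses of its generic frameworks, and equivalently by a lifting property. We
prove both forms of their theorem from two short lemmas. The proof uses
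compactness, the first derivative test and the continuity of simple roots of a
polynomial. It needs no semi-algebraic geometry and no separation theorem.

We also give a self-contained proof of their main application, the lower bound
on the MLT from globally rigid subgraphs.
\end{abstract}

\section{Introduction}

A Gaussian graphical model can often be fitted from far fewer observations than
it has variables. The number of observations required depends on the graph, and
Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran \cite{BDGNST} showed that
rigidity theory determines it exactly. The purpose of this note is to give an
elementary proof of their result.

Fix a graph $G$ with vertices $1,\dots,n$ and edge set $E$. Write $\LL$ for the
space of real symmetric $n\times n$ matrices whose $ij$ entry vanishes whenever
$i$ and $j$ are distinct and non-adjacent. Arrange $d+1$ samples from $\RR^n$ as
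the columns of a matrix $X$. The maximum likelihood estimate (MLE) \emph{exists
for $X$} if
\[
  f_X(K)=\tr(X^TKX)-\log\det K
\]
attains a minimum over the positive definite $K\in\LL$. (The customary factor
$1/(d+1)$ in front of the trace can be removed by rescaling $K$.)

\begin{defn}
The \emph{maximum likelihood threshold} $\mlt(G)$ is the least $d+1\ge 1$ such
that the MLE exists for Lebesgue almost every $X\in\RR^{n\times(d+1)}$.
\end{defn}

Equivalently, the MLE exists almost surely for independent samples from any
distribution with the same null sets as Lebesgue measure.

\subsection{Frameworks and stresses}

\begin{defn}
A $d$-dimensional \emph{framework} $(G,p)$ places each vertex $i$ at a point
$p(i)\in\RR^d$. Two frameworks on $G$ are \emph{equivalent} if they have the same
edge lengths. A framework is \emph{liftable} if it is equivalent to one whose $n$
points affinely span $\RR^{n-1}$.
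\end{defn}

\begin{defn}
A real vector, matrix or framework is \emph{generic} if its coordinates are
algebraically independent over $\QQ$. The graph $G$ is \emph{globally $d$-rigid}
if, for each generic $(G,p)$ in $\RR^d$, every equivalent framework in $\RR^d$ is
the image of $(G,p)$ under an isometry.
\end{defn}

We write $P$ for the $n\times d$ matrix with rows $p(i)$, and
$\hat P=(P\ \ \one)$ for this matrix with a column of ones appended. A
configuration $q$ gives $Q$ and $\hat Q$ in the same way.

Edge weights $\omega\in\RR^E$ correspond bijectively to matrices $\Omega\in\LL$
with $\Omega\one=0$, through $\Omega_{ij}=-\omega_{ij}$ for $ij\in E$. For every
symmetric matrix $A$ we then have
\begin{equation}\label{eq:energy}
  \tr(\Omega A)=\langle\omega,\pi(A)\rangle,
  \qquad\text{where}\quad
  \pi(A)=(A_{ii}+A_{jj}-2A_{ij})_{ij\in E}.
\end{equation}
Note that $\pi(PP^T)$ lists the squared edge lengths of $(G,p)$.

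\begin{defn}
An \emph{equilibrium stress} of $(G,p)$, or just a \emph{stress}, is a matrix
$\Omega\in\LL$ with $\Omega\hat P=0$. It is \emph{PSD} if it is positive
semidefinite.
\end{defn}

In terms of weights, this is the usual condition that
$\sum_{j\sim i}\omega_{ij}(p(j)-p(i))=0$ at each vertex $i$.

\subsection{Results and guide to reading}

Section~\ref{sec:main} proves the main theorem of \cite{BDGNST} in both of its
forms. The second form goes back to a conjecture of Gross and Sullivant
\cite{GS}.

\begin{thm}[{\cite[Theorems 1.15 and 1.16]{BDGNST}}]\label{thm:main}
For any graph $G$, we have $\mlt(G)=d+1$, where $d\ge0$ is least such that no
generic framework $(G,p)$ in $\RR^d$ has a non-zero PSD stress. The same $d$ is
least such that all generic frameworks $(G,p)$ in $\RR^d$ are liftable.
\end{thm}

Section~\ref{sec:global} proves the following application. It is not needed for
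Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.18]{BDGNST}}]\label{thm:bound}
Let $d\ge1$. If $G$ has a globally $d$-rigid subgraph with at least $d+2$
vertices, then $\mlt(G)\ge d+2$.
\end{thm}

\subsection{Existing proofs}

Theorem~\ref{thm:main} has two parts. The first is a criterion for the MLE to
exist for one data set. Dempster \cite{Dempster} gave such a criterion in terms
of positive definite completions. Its dual form was used by Blekherman and Sinn
\cite{BS} and, for colored graphs, by Homs, Kuznetsova and Stolz \cite{HKS}. The
argument closest to ours is that of Bernstein, Gortler and Theran
\cite[Theorem~2.1]{BGT}, and Lemma~\ref{lem:mle} follows their cycle of three
implications. We make two changes. One eigenvalue inequality replaces the case
analysis along rays in \cite{BDGNST,BGT}. We also route the cycle through
liftability, which yields Alfakih's lifting criterion \cite{Alfakih11} without
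the separation argument of \cite[Appendix~B]{BDGNST}.

The second part passes from \emph{almost every} data set to \emph{every} generic
framework. A null set can contain generic points, so this needs an argument. The
one in \cite{BDGNST} starts from the fact that the bad data sets form a
semi-algebraic set over $\QQ$, a consequence of the Tarski--Seidenberg theorem.
It then uses the dimension theory and irreducible components of such sets, and
transfers genericity in both directions between vector and point configurations.

Our main simplification is in this second part. Writing a PSD stress as $WW^T$
turns positivity into a system of equations, and a solution over a generic point
can be deformed one coordinate at a time. This device, Lemma~\ref{lem:deform}, is
borrowed from algebra. Its proof is the standard construction of coefficient
fields in characteristic zero \cite{Cohen}, applied to germs of continuous
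functions. Parusi\'nski and Rond \cite{PR} use deformations of the same kind for
a different purpose.

\subsection{Comparison of the proofs}

The table lists the tools used for each statement.

\begin{center}
\small
\begin{tabular}{|p{0.19\textwidth}|p{0.39\textwidth}|p{0.31\textwidth}|}
\hline
Statement & Proof in \cite{BDGNST} & This note\\
\hline
Theorem~\ref{thm:main}, stresses
& Ten lemmas, with semi-algebraic geometry and two genericity lemmas from
\cite{GHT}
& Lemmas~\ref{lem:mle} and~\ref{lem:deform}\\
\hline
Theorem~\ref{thm:main}, lifting
& Two further lemmas, with separating and supporting hyperplanes
& The same two lemmas\\
\hline
Theorem~\ref{thm:bound}
& The main theorem of \cite{CGT}, which builds on \cite{Alfakih17,LSS}
& Sard's theorem, compact $1$-manifolds and Cramer's rule\\
\hline
\end{tabular}
\end{center}

\section{Stresses, liftings and the MLT}\label{sec:main}

If the last column of $X\in\RR^{n\times(d+1)}$ has no zero entry, we can divide
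each row by its last entry. This writes $X$ uniquely as $T\hat P$, with $T$
diagonal and invertible. We denote the resulting configuration in $\RR^d$ by
$p_X$.

\subsection{One data set}

We use twice that, for a PSD matrix $K$, the number $\tr(Z^TKZ)$ is positive
unless $KZ=0$.

\begin{lemma}\label{lem:mle}
Let $X=T\hat P$ with $T$ diagonal and invertible. The following are equivalent:
\begin{enumerate}
\item[(a)] $(G,p)$ has no non-zero PSD stress;
\item[(b)] the MLE exists for $X$;
\item[(c)] $(G,p)$ is liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $K\mapsto TKT$ permutes the positive definite matrices in $\LL$, and
$f_X(K)-f_{\hat P}(TKT)$ is constant. So we may assume $X=\hat P$.

(a)$\Rightarrow$(b). By (a), $\tr(X^TKX)$ is positive on the compact set of PSD
matrices $K\in\LL$ of trace one. Let $c>0$ be its minimum there. For positive
definite $K\in\LL$ with eigenvalues $\lambda_i$, we get
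\[
  f_X(K)\ge\sum_{i=1}^n(c\lambda_i-\log\lambda_i).
\]
Each summand is bounded below, and tends to $\infty$ as $\lambda_i$ tends to $0$
or $\infty$. Hence $\{K: f_X(K)\le f_X(I)\}$ is compact, and $f_X$ attains a
minimum.

(b)$\Rightarrow$(c). At a minimizer $K$, the gradient $\hat P\hat P^T-K^{-1}$ is
orthogonal to $\LL$, so it vanishes on the diagonal and on the edges. Thus
$\pi(K^{-1})=\pi(\hat P\hat P^T)=\pi(PP^T)$. Now $K^{-1}$ is the Gram matrix of
$n$ linearly independent vectors. These form a framework equivalent to $(G,p)$,
and their affine span is a copy of $\RR^{n-1}$.

(c)$\Rightarrow$(a). Let $(G,q)$ be an equivalent framework affinely spanning
$\RR^{n-1}$, and let $\Omega$ be a PSD stress of $(G,p)$. By \eqref{eq:energy},
$\tr(Q^T\Omega Q)=\tr(P^T\Omega P)=0$. So $\Omega\hat Q=0$. Since $\hat Q$ is
invertible, $\Omega=0$.
\end{proof}

\subsection{Deforming a solution}

\begin{lemma}\label{lem:deform}
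Suppose that finitely many polynomial equations over $\QQ$, in vector variables
$x$ and $y$, have a real solution $(a,b)$ with $a$ generic. Then they have real
solutions $(x,y(x))$ for all $x$ near $a$, with $y(x)$ continuous and $y(a)=b$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of germs at $a$ of continuous real functions of $x$. A germ
that is non-zero at $a$ is a unit. We construct a ring homomorphism
$\sigma:\QQ(a,b)\to R$ such that $\sigma(a_i)=x_i$, and such that each germ
$\sigma(c)$ takes the value $c$ at $a$. Since $\sigma$ preserves polynomial
equations over $\QQ$, the functions $y_j=\sigma(b_j)$ are then as required.

As $a$ is generic, substituting $x$ for $a$ defines $\sigma$ on $\QQ(a)$. We
adjoin the coordinates of $b$ one by one, so it suffices to extend $\sigma$ from
a field $F$ to $F(\theta)$, where $\theta$ is real.

If $\theta$ is transcendental over $F$, send it to the constant germ $\theta$.
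Non-zero elements of $F[\theta]$ go to units, so this defines $\sigma$ on
$F(\theta)$.

Otherwise $\theta$ is a simple root of its minimal polynomial
$m(t)=\sum c_kt^k$ over $F$. By the implicit function theorem, a simple real root
moves continuously with the coefficients. So there is an $\eta\in R$ with
$\eta(a)=\theta$ and $\sum\sigma(c_k)\eta^k=0$. Sending $\theta$ to $\eta$
defines $\sigma$ on $F(\theta)\cong F[t]/(m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:mle}, the two descriptions of $d$ agree. It therefore suffices
to show, for each $d\ge0$, that the MLE exists for almost every
$X\in\RR^{n\times(d+1)}$ exactly when no generic framework in $\RR^d$ has a
non-zero PSD stress.

Suppose that no generic framework has one. For each of the countably many
non-zero polynomials $g$ over $\QQ$, the rational function $X\mapsto g(p_X)$ is
non-zero, as one sees by taking $X=\hat P$. It thus vanishes only on a null set.
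So $p_X$ is generic for almost every $X$, and the MLE exists for these $X$ by
Lemma~\ref{lem:mle}.

Suppose instead that a generic $(G,p)$ has a non-zero PSD stress, and write this
stress as $WW^T$ with $W\ne0$ real. The conditions
\begin{equation}\label{eq:system}
  WW^T\in\LL,\qquad W^T\hat P=0
\end{equation}
are polynomial equations over $\QQ$ in $(p,W)$. By Lemma~\ref{lem:deform}, they
have a real solution with $W\neq0$ for every configuration in an open
neighborhood $U$ of $p$. All these configurations have non-zero PSD stresses. By
Lemma~\ref{lem:mle}, the MLE fails to exist on $\{X:p_X\in U\}$. This set is open
and non-empty, so it has positive measure. \qed

\section{The lower bound from global rigidity}\label{sec:global}

Throughout this section $d\ge1$ and $n\ge d+2$. We first find a generic framework
with a stress of rank $n-d-1$, and then one for which such a stress is PSD. Both
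existence statements are known, from \cite{GHT} and \cite{CGT} respectively.

\subsection{A stress of maximum rank}

We use two facts from \cite{Milnor}. The critical values of a smooth map between
manifolds form a null set (Sard's theorem), and a compact $1$-manifold has an
even number of boundary points.

\begin{lemma}[\cite{GHT}]\label{lem:rank}
If $G$ is globally $d$-rigid, then some generic $(G,p)$ in $\RR^d$ has a stress of
rank $n-d-1$.
\end{lemma}

\begin{proof}
Call $p$ \emph{regular} if the linear map $\omega\mapsto\Omega P$ has the largest
possible rank. This is an open condition. Since the rank is locally constant,
each stress of a regular configuration extends to a smooth family of stresses of
the nearby configurations. Among all stresses of regular configurations, choose
one of greatest rank, say $\Omega$ at $p$. A small perturbation cannot lower the
rank, so we may take $p$ generic.

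Translations preserve stresses, regularity and global rigidity, so from now on
we translate $p$ to make $P^T\one=0$. The space $N=\ker\Omega\cap\one^\perp$
contains the $d$ independent columns of $P$. We must show that $k=\dim N$ equals
$d$. Suppose that $k>d$.

Let $\mathcal S$ be the space of symmetric matrices with columns in $N$, and put
$V=\pi(\mathcal S)$. The PSD matrices of rank $r$ in $\mathcal S$ form a manifold
$Y_r$ of dimension $kr-\binom r2$. The closed set $Y=Y_0\cup\dots\cup Y_d$
consists of Gram matrices of centered configurations in $\RR^d$, and
$A_0=PP^T$ lies in $Y_d$. Global rigidity gives
\begin{equation}\label{eq:unique}
  \pi(A)\ne\pi(A_0)\qquad\text{for all }A\in Y\setminus\{A_0\}.
\end{equation}

\emph{Step 1: $\pi:Y_d\to V$ is a local diffeomorphism at $A_0$.}
By \eqref{eq:unique}, it is enough to show that the differential is onto. Let
$\psi\in V$ be orthogonal to its image, and let $\Psi$ be the matrix of the edge
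weights $\psi$. For any $Z$ with columns in $N$, the matrix $PZ^T+ZP^T$ is tangent
to $Y_d$, so \eqref{eq:energy} gives $\tr(Z^T\Psi P)=0$. The columns of $\Psi P$
are thus orthogonal to $N$ and to $\one$, hence to $\ker\Omega$. Therefore
$\Psi P=-\Omega P'$ for some $P'$.

Extend $\Omega$ to a smooth family of stresses $\Omega_t$ of $P+tP'$, with
derivative $\Omega'$ at $t=0$. Then $\Omega'P=-\Omega P'$, so $\Psi-\Omega'$ is a
stress of $p$. Let $M_t$ be either $\Omega_t$ or $\Omega+t(\Psi-\Omega')$. By the
choice of $\Omega$, the rank of $M_t$ is constant for small $t$. So each $v\in N$
extends smoothly to $v_t\in\ker M_t$, and differentiating $v^TM_tv_t=0$ gives
$v^TM_0'v=0$. Adding the two cases, we get $v^T\Psi v=0$ for all $v\in N$. The
matrices $vv^T$ span $\mathcal S$, so $\psi$ is orthogonal to $V$, and $\psi=0$.

\emph{Step 2: a compact curve with one end.}
For $r<d$ we have $\dim Y_{r+1}-\dim Y_r=k-r\ge2$, so Step~1 gives
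$\dim Y_r\le\dim V-2$. By \eqref{eq:unique}, the formula
\[
  \phi(A)=\frac{\pi(A-A_0)}{\|\pi(A-A_0)\|}
\]
defines a map from $Y\setminus\{A_0\}$ to the unit sphere of $V$. The unit vectors
with negative coordinate sum form an open subset of this sphere, which is
non-empty because $-\pi(A_0)\in V$. By Sard's theorem, one of them, $u$, is a
regular value of $\phi$ on every $Y_r\setminus\{A_0\}$. For $r<d$, the dimension
bound means that $u$ is not attained on $Y_r$.

It follows that
\[
  \Gamma=\{A\in Y:\pi(A-A_0)\in\RR_{\ge0}\,u\}=\phi^{-1}(u)\cup\{A_0\}
\]
is a $1$-manifold without boundary away from $A_0$. Near $A_0$ it is a half-open
arc, by Step~1. It is also closed. On $\Gamma$, the sum of the squared edge
lengths is at most its value at $A_0$. Since the configurations are centered and
a globally $d$-rigid graph is connected, $\Gamma$ is bounded. So $\Gamma$ is a
compact $1$-manifold with exactly one boundary point, a contradiction.
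\end{proof}

\subsection{Making the stress PSD}

An indefinite stress gives a complex solution of \eqref{eq:system}. We place this
solution in a rational family and then choose real parameters.

\begin{lemma}\label{lem:sign}
If a generic $(G,p)$ in $\RR^d$ has a stress $\Omega$ of rank $s=n-d-1$, then some
generic $(G,q)$ in $\RR^d$ has a PSD stress of rank $s$.
\end{lemma}

\begin{proof}
Write $\Omega=W_0W_0^T$, with $W_0$ a complex $n\times s$ matrix of rank $s$. The
kernel of $W_0^T$ is the complex column span of $\hat P$. Any $s$ rows of $W_0$
are independent. Indeed, a dependence would be a non-zero vector in this span
with $d+1$ zero entries, whereas no maximal minor of $\hat P$ vanishes. In
particular, each row of $W_0$ is non-zero. Row $i$ is orthogonal, for the standard
bilinear form, to the rows of the non-neighbors of $i$. There are therefore fewer
than $s$ of those rows, and they are independent.

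For an unknown $n\times s$ matrix $W$ with rows $w_i$ and an unknown
$n\times(d+1)$ matrix $X$, consider the equations
\[
  w_j\cdot w_i=0\quad(j<i,\ ij\notin E),\qquad W^TX=0.
\]
Solve them in turn for $w_1,\dots,w_n$ and then for the columns of $X$. Each step
is a linear system whose coefficients come from earlier steps, and it has full
row rank at the solution $(W_0,\hat P)$. Choose a maximal minor that is non-zero
there, treat the unknowns outside that minor as free parameters, and apply
Cramer's rule. We obtain rational functions $W(z),X(z)$ over $\QQ$ of the
parameters $z$. They solve the equations identically, and they take the value
$(W_0,\hat P)$ at some complex point $z_0$.

Now take a real generic $z_1$. A rational function over $\QQ$ that is defined and
non-zero at $z_0$ is also defined and non-zero at $z_1$. This applies to a maximal
minor of $W(z)$, to each entry in the last column of $X(z)$, and to $g(p_{X(z)})$
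for every non-zero polynomial $g$ over $\QQ$. Hence the real matrix $W=W(z_1)$ has
rank $s$, and $X(z_1)=T\hat Q$ with $T$ diagonal and invertible and $q$ generic.
The required stress of $(G,q)$ is $TWW^TT$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

Lemmas~\ref{lem:rank} and~\ref{lem:sign} give a generic framework of the subgraph
in $\RR^d$ with a non-zero PSD stress. Extend it to a generic framework of $G$,
and extend the stress by zeros. Deleting coordinates keeps the framework generic
and preserves the stress. So $G$ has a generic framework with a non-zero PSD
stress in each dimension up to $d$, and Theorem~\ref{thm:main} gives
$\mlt(G)\ge d+2$. \qed

\subsection{Remarks}

The strategy for Lemma~\ref{lem:rank} is due to Gortler, Healy and Thurston
\cite{GHT}: restrict the length map to a stress kernel, show that its image is
flat, and argue by parity. Here flatness comes from a direct differentiation,
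and the degree computation is reduced to the preimage of one ray.

In Lemma~\ref{lem:sign}, choosing orthogonal vectors one vertex at a time is the
method of Lov\'asz, Saks and Schrijver \cite{LSS}, and rescaling them into a stress
is due to Alfakih \cite{Alfakih17}. Connelly, Gortler and Theran combined these
ideas in \cite{CGT} and studied complex orthogonal representations in
\cite{CGT2}. Because our parametrization starts from a known complex solution, we
need neither the existence and irreducibility theorems of \cite{LSS} nor the
dimension counts of \cite{CGT}.

\end{document}
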